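\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The growth of invariant random holomorphic functions on the unit disk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ivrii and Kreitner recently determined how slowly a non-constant random holomorphic function on the unit disk can grow if its law is invariant under conformal automorphisms. A non-decreasing function $G(R)$ can bound the logarithm of the maximum modulus on hyperbolic balls of radius $R$, up to a random constant, precisely when $\int_1^\infty (R/G(R))\,dR<\infty$.

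We give a short new proof of both implications. The lower bound comes from one application of the divergence theorem at each dyadic scale. The examples are limits of exponentials of functions that omit pieces of square lattices.
\end{abstract}

\section{Introduction}

B.~Weiss \cite{weiss} discovered that a non-constant random entire function can have a translation-invariant law. Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS} later found nearly matching upper and lower bounds for the minimal growth of such functions.

This note concerns the corresponding problem in the hyperbolic plane. Let $\hol(\mathbb D,\mathbb C)$ be the space of holomorphic functions on the unit disk, with the topology of locally uniform convergence. We call a Borel probability measure on this space \emph{invariant} if it is preserved by $f\mapsto f\circ m$ for all $m\in\aut(\mathbb D)$, and \emph{non-trivial} if almost every function is non-constant.

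The basic example is due to L.~Buhovsky and is recorded in \cite{IK}. Let $p:\mathbb D\to X$ be the universal covering of a hyperbolic Riemann surface of finite area, with deck group $\Gamma$, and let $F:X\to\mathbb C$ be holomorphic. The Liouville measure on $\Gamma\backslash\aut(\mathbb D)\cong T_1X$ is finite and is preserved by right multiplication. If $\Gamma m$ is sampled from its normalization, then
\begin{equation}
\label{eq:buhovsky}
f=F\circ p\circ m
\end{equation}
has an invariant law, and the point $p(m(0))$ is distributed on $X$ according to normalized hyperbolic area. We refer to the law of $f$ as the \emph{Buhovsky measure} of $(X,F)$.

We use the hyperbolic metric $2|dz|/(1-|z|^2)$, with distance $d_h$, area $A_h$ and closed balls $B_h(a,R)$. Put $M_f(R)=\max_{B_h(0,R)}|f|$. Our aim is to reprove the following theorem of Ivrii and Kreitner \cite[Theorem 1.1]{IK}.

\begin{theorem}
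\label{main-thm}
For a non-decreasing function $G:[1,\infty)\to(0,\infty)$, the following are equivalent:

{\em (a)} There is a non-trivial invariant probability measure $\mu$ on $\hol(\mathbb D,\mathbb C)$ such that $\mu$ almost every $f$ satisfies $\log M_f(R)\le C_f\,G(R)$ for all $R\ge R_f$, with some finite $C_f$ and $R_f$.

{\em (b)} $\displaystyle\int_1^\infty\frac{R}{G(R)}\,dR<\infty$.
\end{theorem}

Since $G$ is monotone, (b) is equivalent to
\begin{equation}
\label{eq:dyadic}
\Sigma:=\sum_{k=0}^\infty\frac{4^k}{G(2^k)}<\infty.
\end{equation}
Each half of our proof gives a meaning to the terms of this series. For (a)~$\Rightarrow$~(b), they are, up to a constant, lower bounds for the probabilities of disjoint events. For (b)~$\Rightarrow$~(a), they count the punctures per unit height in a plane domain.

In \cite{IK}, necessity is obtained from the gradient flow of $\log|f|$, the mass transport principle of Benjamini and Schramm \cite{BS} and Hardy's inequality. For sufficiency, the authors regularize $G$, glue a surface of infinite genus from three kinds of pieces, estimate its hyperbolic metric from both sides, and verify tightness and asymptotic invariance for averages over an exhaustion. We need none of these steps. Our main tools are the divergence theorem, Montel's theorem and the formula for the area of a punctured sphere.

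\begin{remark}
(i) Several ingredients are borrowed. From \cite{IK} we keep the plan of taking a limit of measures of Buhovsky's type, and our count of punctures plays the part of their count of pieces. The calculation in Lemma \ref{lem:shell} is the logarithmic Caccioppoli estimate, familiar from Moser's work \cite{moser}. That lemma is a quantitative relative of Adams' Liouville theorem for positive superharmonic functions on measured foliations \cite{adams}. Lemma \ref{lem:lattice} rests on the classical theorem of Landau. The mean square of the spherical derivative, which keeps our limit from degenerating, is analogous to the energy density of Brody curves; see \cite{tsukamoto}.

(ii) The measures constructed below live on functions that omit the values $0$ and $1$. In the other direction, the method of \cite{IK} gives information beyond Theorem \ref{main-thm} which we do not recover: for every non-trivial invariant measure, $\int_1^\infty R\,(1+\log^+M_f(R))^{-1}\,dR$ is almost surely finite.
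\end{remark}

\section{A distance function}
\label{sec:distance}

Throughout, $\nabla$, $\dive$, $\Delta$ and lengths of tangent vectors refer to the hyperbolic metric. For $f\in\hol(\mathbb D,\mathbb C)$, set
$$
u_f=\log(1+|f|^2),\qquad f^\#=\frac{|f'|}{1+|f|^2}.
$$
The function $u_f$ is smooth, non-negative and subharmonic, and $\Delta u_f(0)=f^\#(0)^2$.

In this section and the next, $\mu$ is a measure as in (a), and $\mathbb P$ and $\mathbb E$ denote probability and expectation with respect to $\mu$. For a positive integer $A$, let
$$
\mathcal K=\bigl\{f\,:\,u_f\le A\,G(2^k)\text{ on }B_h(0,2^k)\text{ for all }k\ge0\bigr\}.
$$
This family is closed and locally bounded, hence compact. By (a), almost every $f$ belongs to it for some $A$, so we may fix $A$ with $\mu(\mathcal K)>0$.

The probability that $f'(z)=0$ does not depend on $z$. It is zero by Fubini's theorem, because a non-constant function has only countably many critical points. Therefore
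\begin{equation}
\label{eq:c}
c:=\int_{\mathcal K}f^\#(0)^2\,d\mu(f)>0.
\end{equation}

Consider the closed set of points from which $f$ is seen to grow slowly,
$$
S_f=\bigl\{a\in\mathbb D\,:\,u_f\le A\,G(2^k)\text{ on }B_h(a,2^k)\text{ for all }k\ge0\bigr\},
$$
and let $\delta_f(z)=d_h(z,S_f)$, with $\delta_f\equiv\infty$ if $S_f$ is empty. For $m\in\aut(\mathbb D)$, we have $m(0)\in S_f$ exactly when $f\circ m\in\mathcal K$, and $\delta_{f\circ m}=\delta_f\circ m$.

\begin{lemma}
\label{lem:distance}
The function $(f,z)\mapsto\delta_f(z)$ is Borel. For each $R=2^k$, $k\ge0$, there is a constant $C_R$, independent of $f$ and $z$, such that
$$
u_f(z)\le A\,G(R)\quad\text{and}\quad|\nabla u_f(z)|\le C_R\qquad\text{whenever }\delta_f(z)\le R.
$$
\end{lemma}

\begin{proof}
For any $r\ge0$, the family
$$
\{f:\delta_f(0)\le r\}=\bigl\{h\circ m^{-1}\,:\,h\in\mathcal K,\ d_h(0,m(0))\le r\bigr\}
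$$
is a continuous image of a compact set. Hence it is compact, and $|\nabla u_f(0)|$ is bounded on it. Moving $z$ to the origin by an automorphism depending continuously on $z$, we get both the measurability and the gradient bound. The bound on $u_f(z)$ holds because $z\in B_h(a,R)$ for some $a\in S_f$.
\end{proof}

\section{Necessity via the divergence theorem}

The next lemma says that the origin is fairly likely to lie at distance about $R$ from $S_f$.

\begin{lemma}
\label{lem:shell}
For $R=2^k$, $k\ge0$, we have
$$
\mathbb P\bigl(R/2<\delta_f(0)<R\bigr)\ \ge\ \frac{c}{8A}\cdot\frac{R^2}{G(R)}.
$$
\end{lemma}

These events are disjoint for different $k$. Summing gives $\Sigma\le 8A/c$, which proves (a)~$\Rightarrow$~(b).

\begin{proof}
Write $T=A\,G(R)$, $u=u_f$ and $\delta=\delta_f$. Let $\psi$ be equal to $1$ where $\delta\le R/2$, to $2-2\delta/R$ where $R/2\le\delta\le R$, and to $0$ where $\delta\ge R$. This function is $(2/R)$-Lipschitz. Its gradient vanishes at any point of differentiability where it takes one of its extreme values $0$ and $1$. Thus
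$$
|\nabla\psi|^2\le\frac4{R^2}\,\mathbf 1_{\{R/2<\delta<R\}}\qquad\text{almost everywhere.}
$$
Define a vector field by
$$
Y_f=\frac{\psi^2\,\nabla u}{2T-u}\quad\text{on }\{u<2T\},\qquad Y_f=0\quad\text{on }\{\delta>R\}.
$$
By Lemma \ref{lem:distance}, these two open sets cover $\mathbb D$, and the definitions agree on their intersection. So $Y_f$ is locally Lipschitz. The same lemma shows that $Y_f(z)$ is Borel in $(f,z)$ and that $|Y_f|\le C_R/T$.

\medskip

{\em Step 1.} Almost everywhere on $\{u<2T\}$, completing the square gives
$$
\dive Y_f=\frac{\psi^2\,\Delta u}{2T-u}+\biggl|\frac{\psi\,\nabla u}{2T-u}+\nabla\psi\biggr|^2-|\nabla\psi|^2.
$$
Recall that $u\ge0$, $\Delta u\ge0$ and $\psi=1$ on $S_f$. It follows that
$$
\dive Y_f\ \ge\ \frac{1}{2T}\,\mathbf 1_{S_f}\,\Delta u-\frac4{R^2}\,\mathbf 1_{\{R/2<\delta<R\}}.
$$
This holds almost everywhere in $\mathbb D$, since both sides vanish on $\{\delta>R\}$. Apply the divergence theorem on $B=B_h(0,1)$, with outer unit normal $\mathbf n$:
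\begin{equation}
\label{eq:flux}
\int_{\partial B}\langle Y_f,\mathbf n\rangle\,ds\ \ge\ \frac1{2T}\int_{B\cap S_f}\Delta u\,dA_h-\frac4{R^2}\,A_h\bigl(B\cap\{R/2<\delta<R\}\bigr).
\end{equation}

{\em Step 2.} If $m$ is the hyperbolic half-turn about a point $z$, then $Y_{f\circ m}(z)=-Y_f(z)$. As $\mu$ is invariant and $Y_f$ is uniformly bounded, $\mathbb E\,Y_f(z)=0$ for every $z$. Hence the left side of (\ref{eq:flux}) has mean zero. Invariance also shows that, for every $z$,
$$
\mathbb E\bigl[\mathbf 1_{S_f}(z)\,\Delta u_f(z)\bigr]=c
$$
and that $\delta_f(z)$ has the same law as $\delta_f(0)$. Taking expectations in (\ref{eq:flux}) and dividing by $A_h(B)$, we find
$$
0\ \ge\ \frac{c}{2A\,G(R)}-\frac4{R^2}\,\mathbb P\bigl(R/2<\delta_f(0)<R\bigr),
$$
which is the claim.
\end{proof}

\section{Functions that omit a lattice}

The rest of the paper is devoted to (b)~$\Rightarrow$~(a).

Let $\mathcal N$ consist of the holomorphic maps $\mathbb D\to\mathbb C\setminus\{0,1\}$ together with the constants $0$, $1$ and $\infty$. By the theorems of Montel and Hurwitz, $\mathcal N$ is a compact metrizable space under locally uniform convergence in the spherical metric. The group $\aut(\mathbb D)$ acts on it by homeomorphisms. The function $f\mapsto f^\#(0)$, taken to be $0$ at the constant $\infty$, is continuous on $\mathcal N$, so it is bounded by some positive integer $L$. In particular, we have Landau's estimate:
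\begin{equation}
\label{eq:landau}
|h'(0)|\le2L\qquad\text{if $h$ omits $0$ and $1$, and $|h(0)|\le1$.}
\end{equation}

For positive integers $s$ and $\ell$, consider $2\ell+1$ columns of the square lattice of mesh $s$:
$$
\Lambda(s,\ell)=\bigl\{s(a+ib)\,:\,a,b\in\mathbb Z,\ 0\le a\le2\ell\bigr\}.
$$
A function that omits this set can only cross it slowly.

\begin{lemma}
\label{lem:lattice}
Suppose that $g\in\hol(\mathbb D,\mathbb C)$ omits $\Lambda(s,\ell)$ and $\re g(0)\le\ell s$. Then $\re g\le2\ell s$ on $B_h(0,\ell/L)$.
\end{lemma}

\begin{proof}
Let $z$ be a point with $0\le\re g(z)\le2\ell s$. Choose $\omega\in\Lambda(s,\ell)$ with $|g(z)-\omega|\le s$ and $m\in\aut(\mathbb D)$ with $m(0)=z$. Since $g$ omits $\omega$ and $\omega+is$, we can apply (\ref{eq:landau}) to $h=(g\circ m-\omega)/(is)$. This gives
$$
|\nabla\re g(z)|=\tfrac12\,s\,|h'(0)|\le Ls.
$$
A path from $0$ to a point where $\re g>2\ell s$ contains a proper subarc along which $\re g$ passes from $\ell s$ to $2\ell s$ while staying between these values. By the gradient bound, the subarc has hyperbolic length at least $\ell/L$. So the path is longer than $\ell/L$.
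\end{proof}

\section{A sequence of punctured spheres}

Assume (\ref{eq:dyadic}). For $k\ge0$, set
$$
s_k=\biggl\lceil\frac{G(2^k)}{2^k}\biggr\rceil,\qquad\ell_k=2^{k+1}L,\qquad\Lambda_k=\Lambda(s_k,\ell_k),\qquad t_k=2\pi\ell_ks_k.
$$
Clearly $t_k\to\infty$. Since $2^k\le4^k\le\Sigma\,G(2^k)$,
\begin{equation}
\label{eq:tk}
t_k\ \le\ 4\pi L\bigl(G(2^k)+2^k\bigr)\ \le\ 4\pi L(1+\Sigma)\,G(2^k).
\end{equation}
The number of points of $\Lambda_k$ per unit height is $(2\ell_k+1)/s_k\le5L\cdot4^k/G(2^k)$. Consequently,
$$
P:=1+\sum_{k=0}^\infty\frac{2\ell_k+1}{s_k}\ \le\ 1+5L\Sigma\ <\ \infty.
$$

Fix $n\ge0$ and let $N=s_0s_1\cdots s_n$. The domain
$$
\Omega_n=\mathbb C\setminus\bigl(i\mathbb Z\cup\Lambda_0\cup\dots\cup\Lambda_n\bigr)
$$
is invariant under translation by $iN$. The map $\zeta\mapsto w=e^{2\pi\zeta/N}$ is therefore a covering of $\Omega_n$ onto a domain $X_n$, which is $\mathbb C\setminus\{0\}$ with $q$ further points removed, where $1\le q\le PN$. By the Gauss--Bonnet formula for a sphere with $q+2$ punctures, the hyperbolic area of $X_n$ is
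\begin{equation}
\label{eq:area}
A_h(X_n)=2\pi q\le2\pi PN.
\end{equation}
Equip $X_n$ with the function $F_n(w)=w^N=e^{2\pi\zeta}$, and let $\mu_n$ be the Buhovsky measure of $(X_n,F_n)$. Because we removed $i\mathbb Z$, the function $F_n$ omits $1$ as well as $0$. We may thus regard $\mu_n$ as an invariant probability measure on $\mathcal N$.

To record the growth of these functions, we introduce the closed sets
$$
\mathcal C_k=\bigl\{f\in\mathcal N\,:\,|f(0)|\ge e^{t_k}\bigr\}\ \cup\ \bigl\{f\in\mathcal N\,:\,M_f(2^{k+1})\le e^{2t_k}\bigr\}.
$$

\begin{lemma}
\label{lem:measures}
The measures $\mu_n$ satisfy:

{\em (i)} $\mu_n(\mathcal C_k)=1$ for $0\le k\le n$.

{\em (ii)} $\displaystyle\int_{\mathcal N}f^\#(0)^2\,d\mu_n(f)\ge 2/P$.
\end{lemma}

\begin{proof}
Let $f=F_n\circ p\circ m$, as in (\ref{eq:buhovsky}).

(i) As $\mathbb D$ is simply connected, $p\circ m:\mathbb D\to X_n$ lifts to a holomorphic map $g:\mathbb D\to\Omega_n$. Then $f=e^{2\pi g}$, and $g$ omits $\Lambda_k$. If $|f(0)|<e^{t_k}$, then $\re g(0)<\ell_ks_k$. In that case Lemma \ref{lem:lattice} gives $|f|\le e^{2t_k}$ on the ball of radius $\ell_k/L=2^{k+1}$.

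(ii) Give the target of $F_n$ the spherical area form $(1+x^2+y^2)^{-2}\,dx\,dy$, of total mass $\pi$, and give $X_n$ its hyperbolic area form. The Jacobian of $F_n$ at the point $p(m(0))$ is then $f^\#(0)^2/4$. Since $F_n$ takes all but finitely many values exactly $N$ times, its Jacobian integrates to $\pi N$ over $X_n$. The point $p(m(0))$ is uniformly distributed on $X_n$, so by (\ref{eq:area}),
\[
\int_{\mathcal N}f^\#(0)^2\,d\mu_n(f)=\frac{4\pi N}{A_h(X_n)}\ge\frac2P.\qedhere
\]
\end{proof}

\section{Passing to the limit}

Since $\mathcal N$ is compact, a subsequence of $(\mu_n)$ converges weakly to a probability measure $\nu$ on $\mathcal N$. It is invariant because every $\mu_n$ is. The sets $\mathcal C_k$ are closed and $f^\#(0)^2$ is continuous, so Lemma \ref{lem:measures} yields
$$
\nu(\mathcal C_k)=1\quad\text{for all }k\ge0,\qquad\int_{\mathcal N}f^\#(0)^2\,d\nu(f)\ge\frac2P.
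$$
By the last inequality, the invariant open set of non-constant functions in $\mathcal N$ has positive $\nu$-measure. Let $\mu$ be $\nu$ conditioned on this set. Spherical convergence to a holomorphic limit is ordinary locally uniform convergence, so $\mu$ is a non-trivial invariant Borel probability measure on $\hol(\mathbb D,\mathbb C)$.

Finally, $\mu$ almost every $f$ lies in all the sets $\mathcal C_k$. Once $k$ is large enough that $e^{t_k}>|f(0)|$, this forces $M_f(2^{k+1})\le e^{2t_k}$. For such $k$ and $2^k\le R\le2^{k+1}$, the estimate (\ref{eq:tk}) and the monotonicity of $G$ give
$$
\log M_f(R)\ \le\ 2t_k\ \le\ 8\pi L(1+\Sigma)\,G(R).
$$
This proves (b)~$\Rightarrow$~(a) and completes the proof of Theorem \ref{main-thm}.

\subsection*{Use of AI}

The arguments and the text of this note were produced by an AI system.

\end{document}
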